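# Distillable entanglement that no dichotomization procedure detects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dichotomization tests two qudits for entanglement by mapping each of them to a qubit and applying the partial transpose criterion to the result. We bound what any choice of maps can achieve. For isotropic states of even dimension $d$, the optimal detection threshold is visibility $1/3$. For odd $d$ it lies between $1/3$ and $(d+1)/(3d+1)$. We then let the maps act jointly on arbitrarily many copies. The output qubits remain separable whenever the visibility is at most $1/6$, although the input is distillable above $1/(d+1)$. Consequently, every bipartite system larger than two qubits has a set of distillable states of positive volume that escapes all dichotomizations of any number of copies.

---

Two qubits are entangled exactly when their partial transpose has a negative eigenvalue [1]. Saideh *et al.* [2] proposed to exploit this fact in higher dimensions by *dichotomization*: each party maps its system deterministically to a qubit, and the resulting pair is tested. Their SU(2)-covariant map detects isotropic states of dimension $d=2j+1$ above the visibility $j/(j+1)$. They asked how the detected set depends on the maps, and whether anything besides bound entanglement is missed.

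The theory of distillation gives some obstructions. Every entangled two-qubit state is distillable [3], so dichotomization misses all bound entangled states, including those with a negative partial transpose recently constructed by Faisal [4]. For each fixed $n$, it also misses the distillable states of Watrous, which require more than $n$ copies [5]. These obstructions do not apply to states that are distillable from one copy, and Watrous's disappears when more copies are supplied. Other results limit local operations without communication, for any number of copies, through maximal correlation, hypercontractivity and related methods [6–9]. They exclude given target states or bound the quality of the output. To our knowledge, none shows that *every* two-qubit output of a distillable state is separable.

In this Letter, we prove such a statement. We first find the best threshold that any dichotomization achieves on one copy of an isotropic state of even dimension. We then prove a barrier that depends neither on the dimension nor on the number of copies.

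By Stinespring's theorem, the maps allowed in Ref. [2] are all the channels with a qubit output. We therefore call a dichotomization of $n$ copies of $\rho$ any state

$$\tau=(\Lambda_A\otimes\Lambda_B)(\rho^{\otimes n}),\tag{1}$$

where $\Lambda_A$ and $\Lambda_B$ are arbitrary channels from the $n$ systems of one party to a qubit. It *detects* $\rho$ if $\tau$ is entangled. Shared randomness does not help, since it only mixes such outputs. Our main examples are the isotropic states, called Werner states in Ref. [2]:

$$\rho_p=p\,|\Omega\rangle\langle\Omega|+(1-p)\frac{\mathbb 1}{d^2},\qquad |\Omega\rangle=\frac1{\sqrt d}\sum_{k=0}^{d-1}|k,k\rangle,\qquad 0\le p\le1.\tag{2}$$

They are entangled, and distillable, exactly when $p>1/(d+1)$ [10].

Let $\Gamma$ denote the partial transpose. To prove that $\tau$ is separable, we must show that $\langle\psi|\tau^\Gamma|\psi\rangle\ge0$ for all $\psi$. Local unitaries can be absorbed into the channels, so we take $|\psi\rangle=\psi_0|00\rangle+\psi_1|11\rangle$ with $\psi_0,\psi_1\ge0$. Then

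$$\langle\psi|\tau^\Gamma|\psi\rangle=\psi_0^2\,\tau_{0}+\psi_1^2\,\tau_{1}+2\psi_0\psi_1\operatorname{Re}z,\qquad \tau_i=\langle ii|\tau|ii\rangle,\quad z=\langle10|\tau|01\rangle.\tag{3}$$

For an operator $Z$, we write $\langle Z\rangle$ for its trace divided by the dimension, and $Z^\circ=Z-\langle Z\rangle\mathbb 1$.

We begin with a constraint on a single channel $\Lambda$ with a qubit output. Let $\omega$ be the image of the maximally mixed state, with Bloch vector $\vec r$ and determinant $\delta=(1-|\vec r|^2)/4$. For every unit vector $\vec e$, the observable $H=\Lambda^\dagger(\vec e\cdot\vec\sigma)$ satisfies

$$\langle (H^\circ)^2\rangle\le4\delta.\tag{4}$$

Indeed, let $|k\rangle$ be an eigenbasis of $H$, and let $\vec r_k$ be the Bloch vector of $\Lambda(|k\rangle\langle k|)$. The eigenvalues of $H$ are $\vec e\cdot\vec r_k$, and $\vec r$ is the average of the $\vec r_k$. Denoting by $\perp$ the component orthogonal to $\vec e$, we have $(\vec e\cdot\vec r_k)^2\le1-|\vec r_k^{\perp}|^2$. Averaging gives $\langle H^2\rangle\le1-|\vec r^{\perp}|^2$ by convexity. Subtracting $\langle H\rangle^2=(\vec e\cdot\vec r)^2$ gives Eq. (4).

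Now let $\rho$ be a state of dimension $d_A\times d_B$ with maximally mixed marginals. Let $q,\mu\ge0$ be such that

$$\rho\ge q\,\frac{\mathbb 1}{d_Ad_B},\qquad |\operatorname{Tr}\rho\,(Z\otimes W)|\le\mu\sqrt{\langle Z^2\rangle\langle W^2\rangle}\tag{5}$$

for all traceless Hermitian $Z$ and $W$. The smallest such $\mu$ is Beigi's maximal correlation [6].

**Theorem 1.** *If $2\mu\le q$, no dichotomization of one copy detects $\rho$.*

To prove this, set $\sigma_\theta=e^{i\theta}|0\rangle\langle1|+e^{-i\theta}|1\rangle\langle0|$ and $|\psi_\theta\rangle=\psi_0|00\rangle-e^{-2i\theta}\psi_1|11\rangle$. For every $\theta$,

$$(|\psi\rangle\langle\psi|)^\Gamma=|\psi_\theta\rangle\langle\psi_\theta|+\psi_0\psi_1\,\sigma_\theta\otimes\sigma_\theta.\tag{6}$$

Let $\omega_A,\omega_B$ be the marginals of $\tau$, with determinants $\delta_A,\delta_B$. Since $\sigma_{\theta+\pi}=-\sigma_\theta$, we can choose $\theta$ such that $\operatorname{Tr}\omega_A\sigma_\theta=0$. Then $\Lambda_A^\dagger(\sigma_\theta)$ is traceless, so we may replace $\Lambda_B^\dagger(\sigma_\theta)$ by its traceless part in the correlation. Equations (4) and (5) give

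$$|\operatorname{Tr}\tau(\sigma_\theta\otimes\sigma_\theta)|\le4\mu\sqrt{\delta_A\delta_B}.$$

Equation (5) also gives $\tau\ge q\,\omega_A\otimes\omega_B$. If $\Psi$ is the coefficient matrix of $\psi_\theta$ and $M=\omega_A^{1/2}\Psi(\omega_B^T)^{1/2}$, then

$$\langle\psi_\theta|\omega_A\otimes\omega_B|\psi_\theta\rangle=\operatorname{Tr}M^\dagger M\ge2|\det M|=2\psi_0\psi_1\sqrt{\delta_A\delta_B}.$$

Inserting both bounds in Eq. (6) proves the theorem:

$$\langle\psi|\tau^\Gamma|\psi\rangle\ge2\psi_0\psi_1\sqrt{\delta_A\delta_B}\,(q-2\mu)\ge0.\tag{7}$$

For $\rho_p$ we can take $\mu=p$ and $q=1-p$, so nothing is detected when $p\le1/3$. This bound is attained by the familiar map that groups the levels in pairs [11]. With $m=\lfloor d/2\rfloor$, its Kraus operators are $|0\rangle\langle2k|+|1\rangle\langle2k+1|$ for $0\le k<m$, together with $|0\rangle\langle d-1|$ when $d$ is odd. Applied on both sides of $\rho_p$, it gives

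$$\langle00|\tau|11\rangle=\frac{pm}{d},\qquad\langle01|\tau|01\rangle=\langle10|\tau|10\rangle=\frac{(1-p)\,m(d-m)}{d^2}.\tag{8}$$

The output is entangled when the first quantity exceeds the second, that is, when $p/(1-p)>(d-m)/d$. We conclude:

*For even $d$, some dichotomization of one copy detects $\rho_p$ if and only if $p>1/3$. For odd $d$, the optimal threshold lies between $1/3$ and $(d+1)/(3d+1)$.*

By comparison, the threshold $j/(j+1)$ of Ref. [2] tends to 1 as $d$ grows.

Theorem 1 also applies to the Werner states $(\mathbb 1-\eta\,\mathrm{SWAP})/(d^2-d\eta)$ with $0\le\eta\le1$. Here $\mu=\eta/(d-\eta)$ and $q=d(1-\eta)/(d-\eta)$, so one copy is never detected when $\eta\le d/(d+2)$. Yet these states are distillable from one copy as soon as $\eta>1/2$ [12].

We now turn to many copies. The argument above fails here, because the white-noise weight of $\rho_p^{\otimes n}$ is only $(1-p)^n$. Nevertheless, a barrier remains.

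**Theorem 2.** *Let $p\le1/6$. For every $d$ and every $n$, all dichotomizations of $\rho_p^{\otimes n}$ are separable. The same holds for copies of $p\,\zeta+(1-p)\mathbb 1/(d_Ad_B)$, where $\zeta$ is any state with maximally mixed marginals.*

Let $D_t(Z)=tZ+(1-t)\langle Z\rangle\mathbb 1$ be the depolarizing channel on one qudit. It suffices to treat $\rho_{1/6}$. Indeed, Bob obtains $\rho_p$ from it by applying $D_{6p}$. For $d=d_A$, he then obtains the second family by applying the channel whose Choi state is $\zeta$.

We define

$$\mathcal D_t=D_t^{\otimes n},\qquad\|Z\|_t^2=\langle Z^\dagger\mathcal D_t(Z)\rangle,\qquad F(a)=\langle\sqrt a\rangle^2\quad(a\ge0).$$

The maps $\mathcal D_t$ are self-adjoint for the inner product $\langle Z^\dagger W\rangle$, and $\mathcal D_t\mathcal D_u=\mathcal D_{tu}$. Their eigenvalues are the powers $t^k$, where $k=0$ occurs only for multiples of the identity. Hence, for $0<t\le u\le1$, $\|\cdot\|_t$ is a Hilbert norm, and

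$$\|Z\|_t^2=\|Z^\dagger\|_t^2=|\langle Z\rangle|^2+\|Z^\circ\|_t^2,\qquad\|Z^\circ\|_t^2\le\frac tu\,\|Z^\circ\|_u^2.\tag{9}$$

To Alice's channel we associate $a_i=\Lambda_A^\dagger(|i\rangle\langle i|)$ and $X=\Lambda_A^\dagger(|0\rangle\langle1|)$. We define $b_i$ and $Y$ in the same way from the channel whose Kraus operators are the complex conjugates of Bob's. Since $\operatorname{Tr}\rho_p^{\otimes n}(Z\otimes W)=\langle Z\,\mathcal D_p(W^T)\rangle$, the quantities in Eq. (3) are

$$\tau_i=\langle a_i\,\mathcal D_{1/6}(b_i)\rangle,\qquad z=\langle X\,\mathcal D_{1/6}(Y)\rangle.\tag{10}$$

Two inequalities, both proved in the Supplemental Material, complete the argument. The first holds for all positive operators $a,b$ on any number of qudits:

$$\langle a\,\mathcal D_{1/2}(b)\rangle\ge F(a)F(b).\tag{11}$$

This is a reverse hypercontractive inequality, of the kind introduced by Borell [13] and extended to depolarizing channels in Refs. [14,15]. The bound of Ref. [15] gives it with $\mathcal D_{1/4}$. Our value $1/2$ is Borell's constant for classical bits, and it is optimal in every dimension.

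The second inequality concerns a single party. For every channel with a qubit output,

$$\|X\|_{1/6}^2\le F(\mathcal D_sa_0)\,F(\mathcal D_sa_1),\qquad s=1/\sqrt3.\tag{12}$$

Since $\mathcal D_{1/6}=\mathcal D_s\mathcal D_{1/2}\mathcal D_s$, Eqs. (10) and (11) give $\tau_i\ge F(\mathcal D_sa_i)F(\mathcal D_sb_i)$. The Cauchy–Schwarz inequality and Eq. (12), used for both parties, then give

$$|z|^2\le\|X\|_{1/6}^2\,\|Y\|_{1/6}^2\le\tau_0\tau_1.\tag{13}$$

Thus Eq. (3) is nonnegative, which proves Theorem 2.

For $d\ge6$, the state $\rho_{1/6}$ is distillable, and its Schmidt number exceeds $d/6$ [16]. It is even distillable from one copy: projecting both sides on their first two levels leaves an entangled state whenever $p>1/(d+1)$. A third output level could record the failure of this projection, so deterministic maps to *qutrits* detect every entangled isotropic state. The barrier is therefore specific to qubit outputs.

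The same observation gives examples in the smallest possible dimension. Take $\rho_{1/6}$ with $d=25$. Both parties keep the span of $|0\rangle$ and $|1\rangle$ coherently. Alice sends all other levels to $|0\rangle$, and Bob sends them to $|2\rangle$. With $|\Phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$, they obtain the qubit–qutrit state

$$\chi=\frac{2|\Phi^+\rangle\langle\Phi^+|+23\,|02\rangle\langle02|}{150}+\frac{\operatorname{diag}(24,1)\otimes\operatorname{diag}(1,1,23)}{750}.\tag{14}$$

On the span of $|01\rangle$ and $|10\rangle$, the matrix $750\,\chi^\Gamma$ equals $\begin{pmatrix}24&5\\5&1\end{pmatrix}$, whose determinant is $-1$. So $\chi$ is distillable from one copy. However, any dichotomization of $\chi^{\otimes n}$ is also a dichotomization of $\rho_{1/6}^{\otimes n}$, and is therefore separable.

This example is robust. For $d_A\ge2$ and $d_B\ge3$, consider all $d_A\times d_B$ states obtainable from this $\rho_{1/6}$ by local channels and shared randomness. They form a convex set, and by Theorem 2 none of them is detected with any number of copies. The set contains an embedded copy of $\chi$ and all separable states, hence a ball around the maximally mixed state [17]. Adding a little white noise to $\chi$ therefore gives an interior point, around which the determinant above stays negative. We obtain:

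*Dichotomization with arbitrarily many copies detects all distillable states of a bipartite system only when that system is two qubits. In every larger system, it misses an open set of states that are distillable from one copy.*

In conclusion, we have answered the question of Ref. [2]: dichotomization misses distillable entanglement, even with optimal maps and unlimited copies. Equivalently, local operations and shared randomness cannot extract any two-qubit entanglement from these states. We have not determined the exact many-copy threshold of isotropic states, which for even $d$ lies between $1/6$ and $1/3$. The exact single-copy threshold for odd $d$ also remains open.

## Supplemental material

We first prove Eq. (11) by an induction on determinants. We then establish a lower bound on $F(\mathcal D_sa)$, which we use in the last part to prove Eq. (12).

## Proof of Eq. (11)

### Preliminaries

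Let $\xi$ equal $3/4$ with probability $8/9$, and $0$ otherwise. Then $\mathbb E\,\xi^2=1/2$. For independent copies $\xi_1,\dots,\xi_n$, set $\mathcal D_{\boldsymbol\xi}=D_{\xi_1}\otimes\dots\otimes D_{\xi_n}$. Since $D_t$ is affine in $t$,

$$\mathbb E\,[\mathcal D_{\boldsymbol\xi}\mathcal D_{\boldsymbol\xi}]=\mathcal D_{1/2}.\tag{S1}$$

Since every $\xi_i<1$, the map $\mathcal D_{\boldsymbol\xi}$ sends nonzero positive operators to positive definite ones.

For all $t\ge0$ we have

$$\mathbb E\log(\xi t^2+1-\xi)=\frac89\log\frac{1+3t^2}{4}\ \ge\ \frac23(t^2-1)-(t-1)^2.\tag{S2}$$

Indeed, the difference of the two sides vanishes at $t=1$, and its derivative is $2(t-1)^3/(1+3t^2)$.

### Removing one qudit

Consider operators $V_1,\dots,V_L$ on $\mathbb C^d\otimes\mathcal K$. A bar denotes the partial trace over $\mathbb C^d$ divided by $d$. Operators on $\mathcal K$ are identified with their extensions by the identity. Set

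$$a=\sum_kV_kV_k^\dagger,\qquad G=\sum_k\bar V_k\bar V_k^\dagger,$$

and assume that $\bar a$ and $G$ are positive definite. We claim that

$$\mathbb E\,\big\langle\log\big(\xi a+(1-\xi)\bar a\big)\big\rangle\ge\langle\log G\rangle.\tag{S3}$$

The quantity $\langle\log\,\cdot\,\rangle$ is the logarithm of the determinant divided by the dimension. Replacing each $V_k$ by $\bar a^{-1/2}V_k$ therefore subtracts $\langle\log\bar a\rangle$ from both sides. So we may assume $\bar a=\mathbb 1$, which implies $\langle a\rangle=1$.

Applying Eq. (S2) to the eigenvalues of $\sqrt a$ shows that the left side of Eq. (S3) is at least

$$-\langle(\sqrt a-\mathbb 1)^2\rangle=2(\langle\sqrt a\rangle-1).$$

Now $\operatorname{Tr}\sqrt a$ is the trace norm of the block row $(V_1,\dots,V_L)$. The row $(\bar V_1,\dots,\bar V_L)$ is the average of the rows $(UV_1U^\dagger,\dots,UV_LU^\dagger)$ over the unitaries $U$ of $\mathbb C^d$. All these rows have the same trace norm, so convexity gives $\langle\sqrt a\rangle\ge\langle\sqrt G\rangle$. Finally, $2(t-1)\ge\log t^2$ gives $2(\langle\sqrt G\rangle-1)\ge\langle\log G\rangle$. This proves Eq. (S3).

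### Induction on the number of qudits

We show that every operator $V$ on $n$ qudits with $\langle V\rangle\ne0$ satisfies

$$\mathbb E\,\langle\log\mathcal D_{\boldsymbol\xi}(VV^\dagger)\rangle\ge\log|\langle V\rangle|^2.\tag{S4}$$

For $n=0$ this is an equality. For $n\ge1$, fix $\xi_2,\dots,\xi_n$. Let $\mathcal D'$ be the corresponding channel on the last $n-1$ qudits, with Kraus operators $K_k$. Apply Eq. (S3) to $V_k=(\mathbb 1\otimes K_k)V$. We then have

$$\xi_1a+(1-\xi_1)\bar a=\mathcal D_{\boldsymbol\xi}(VV^\dagger),\qquad\bar a=\mathcal D'\big(\overline{VV^\dagger}\big),\qquad G=\mathcal D'(\bar V\bar V^\dagger).$$

Both $\bar a$ and $G$ are positive definite, because $\langle\bar V\rangle=\langle V\rangle\neq0$. Hence

$$\mathbb E_{\xi_1}\langle\log\mathcal D_{\boldsymbol\xi}(VV^\dagger)\rangle\ge\langle\log\mathcal D'(\bar V\bar V^\dagger)\rangle.$$

Averaging over $\xi_2,\dots,\xi_n$ and applying the induction hypothesis to $\bar V$ proves Eq. (S4).

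For positive definite $P$ and $Q$, the arithmetic–geometric mean inequality for the eigenvalues of $P^{1/2}QP^{1/2}$ reads $\langle PQ\rangle\ge e^{\langle\log P\rangle+\langle\log Q\rangle}$. For nonzero $a,b\ge0$, Eq. (S1) and Jensen's inequality thus give

$$\langle a\,\mathcal D_{1/2}(b)\rangle=\mathbb E\langle\mathcal D_{\boldsymbol\xi}(a)\,\mathcal D_{\boldsymbol\xi}(b)\rangle\ge\exp\big(\mathbb E\langle\log\mathcal D_{\boldsymbol\xi}a\rangle+\mathbb E\langle\log\mathcal D_{\boldsymbol\xi}b\rangle\big).$$

Equation (S4) with $V=\sqrt a$ and with $V=\sqrt b$ yields Eq. (11). The case $a=0$ or $b=0$ is trivial.

To see that $1/2$ is optimal, take a traceless Hermitian $Z$ with $\langle Z^2\rangle=1$ on one qudit. Set $a=(\mathbb 1+\epsilon Z)^2$ and $b=(\mathbb 1-\epsilon Z)^2$. For small $\epsilon$ we have $F(a)=F(b)=1$, whereas $\langle aD_t(b)\rangle=1+(2-4t)\epsilon^2+O(\epsilon^4)$.

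## A lower bound on $F(\mathcal D_sa)$

We show that, for $0<s<1$,

$$VV^\dagger\le a\quad\Longrightarrow\quad F(\mathcal D_sa)\ge\|V\|_{1-s}^2.\tag{S5}$$

For $S\subseteq\{1,\dots,n\}$, let $E_S$ be the map that applies $D_0$ to each qudit outside $S$. It is the orthogonal projection onto the operators that act only on $S$. With $w_S=s^{|S|}(1-s)^{n-|S|}$,

$$\mathcal D_s=\sum_Sw_SE_S,\qquad\mathcal D_{1-s}=\sum_Sw_SE_{S^c}.$$

We may assume $a\ne0$, so that $h=(\mathcal D_sa)^{1/2}$ is positive definite. Fix $S$, and set $g=E_S(h^{-1})$ and $Z=E_{S^c}(V)$. These two operators act on disjoint sets of qudits, so $\langle g^{-1}ZZ^\dagger\rangle=\langle g^{-1}\rangle\langle ZZ^\dagger\rangle$. The Cauchy–Schwarz inequality gives

$$\langle ZZ^\dagger\rangle^2=\big|\big\langle(g^{1/2}V)(g^{-1/2}Z)^\dagger\big\rangle\big|^2\le\langle ga\rangle\,\langle g^{-1}\rangle\,\langle ZZ^\dagger\rangle.$$

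The map $E_S$ is an average of unitary conjugations, and the inverse is operator convex. Hence $g\ge(E_Sh)^{-1}$, so $\langle g^{-1}\rangle\le\langle h\rangle$. We obtain

$$\langle V^\dagger E_{S^c}(V)\rangle=\langle ZZ^\dagger\rangle\le\langle h^{-1}E_S(a)\rangle\,\langle h\rangle.$$

Summing with the weights $w_S$ gives $\|V\|_{1-s}^2\le\langle h^{-1}h^2\rangle\langle h\rangle=F(\mathcal D_sa)$, which is Eq. (S5).

## Proof of Eq. (12)

Let $s=1/\sqrt3$, and write $\Pi=F(\mathcal D_sa_0)F(\mathcal D_sa_1)$. A phase rotation of the output qubit makes $x=\langle X\rangle\ge0$ without changing either side of Eq. (12). With $\alpha_i=\langle a_i\rangle$, the image of the maximally mixed state is

$$\omega=\begin{pmatrix}\alpha_0&x\\x&\alpha_1\end{pmatrix},\qquad\alpha_0+\alpha_1=1.$$

Let $\lambda\ge1/2$ be its largest eigenvalue, so that $\delta=\lambda(1-\lambda)=\alpha_0\alpha_1-x^2$. We distinguish two cases.

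### Case $\delta\ge3/16$

Write $H_k=\Lambda^\dagger(\sigma_k)$. Then $a_0=(\mathbb 1+H_3)/2$, $a_1=(\mathbb 1-H_3)/2$ and $X=(H_1+iH_2)/2$. Equation (4) gives

$$\|a_i^\circ\|_1^2\le\delta,\qquad\|X^\circ\|_1^2\le2\delta.$$

Set $P=\alpha_0\alpha_1$ and $y=\delta/P$. Since $3/16\le\delta\le P\le1/4$, we have $3/4\le y\le1$. By Eq. (9),

$$\|X\|_{1/6}^2\le x^2+\frac\delta3=P\Big(1-\frac{2y}3\Big),\qquad\langle(\mathcal D_sa_i)^2\rangle=\|a_i\|_{1/3}^2\le\alpha_i^2+\frac\delta3.$$

Hölder's inequality gives $F(Z)\ge\langle Z\rangle^3/\langle Z^2\rangle$ for nonzero $Z\ge0$. Using $\alpha_0^2+\alpha_1^2=1-2P$, we find

$$\Pi\ge\frac{P^3}{(\alpha_0^2+\delta/3)(\alpha_1^2+\delta/3)}=\frac{P}{(1-y/3)^2+y/(3P)}.$$

Therefore

$$\frac{\|X\|_{1/6}^2}{\Pi}\le\Big(1-\frac{2y}3\Big)\Big(1-\frac y3\Big)^2+\frac{y\,(1-2y/3)}{3P}\le\frac9{32}+\frac38\cdot\frac{16}9=\frac{91}{96}<1.$$

The second inequality uses $y\ge3/4$, $y(1-2y/3)\le3/8$ and $P\ge3/16$.

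### Case $\delta<3/16$

Here $\lambda>3/4$. Let $\varphi=(\varphi_0,\varphi_1)$ be a unit eigenvector of $\omega$ for $\lambda$, with nonnegative entries. Then $x=(2\lambda-1)\varphi_0\varphi_1$. Define the block matrices

$$A=\begin{pmatrix}a_0&X\\X^\dagger&a_1\end{pmatrix},\qquad J=\begin{pmatrix}\varphi_0\mathbb 1\\\varphi_1\mathbb 1\end{pmatrix},\qquad AJ=\begin{pmatrix}V_0\\V_1\end{pmatrix}.$$

Complete positivity gives $A\ge0$, and $J^\dagger AJ=\Lambda^\dagger(|\varphi\rangle\langle\varphi|)\le\mathbb 1$. Thus $A^{1/2}J$ is a contraction, and $AJJ^\dagger A\le A$. The diagonal blocks of this inequality read $V_iV_i^\dagger\le a_i$.

Explicitly, $V_0=\varphi_0a_0+\varphi_1X$ and $V_1=\varphi_0X^\dagger+\varphi_1a_1$. Using $\omega\varphi=\lambda\varphi$ and $a_1^\circ=-a_0^\circ$, we find

$$\langle V_i\rangle=\lambda\varphi_i,\qquad X^\circ=\varphi_1V_0^\circ+\varphi_0(V_1^\circ)^\dagger.$$

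Set $v_i=\|V_i^\circ\|_{1-s}$, $u_0=\varphi_1v_0$ and $u_1=\varphi_0v_1$. The triangle inequality gives $\|X^\circ\|_{1-s}\le u_0+u_1$.

By Eqs. (S5) and (9), $\Pi\ge(\lambda^2\varphi_0^2+v_0^2)(\lambda^2\varphi_1^2+v_1^2)$. Moreover,

$$\lambda^4-(2\lambda-1)^2=(1-\lambda)^2(\lambda^2+2\lambda-1)\ge(1-\lambda)^2,$$

because $\lambda>3/4$. It follows that

$$\begin{aligned}
\Pi-x^2&\ge\lambda^2(u_0^2+u_1^2)+(1-\lambda)^2\varphi_0^2\varphi_1^2+v_0^2v_1^2\\
&\ge\lambda^2(u_0^2+u_1^2)+2(1-\lambda)\,u_0u_1\\
&=\frac{1-\delta}2\,(u_0+u_1)^2+\frac{\lambda^2+\lambda-1}2\,(u_0-u_1)^2\\
&\ge\frac{13}{32}\,\|X^\circ\|_{1-s}^2.
\end{aligned}$$

On the other hand, Eq. (9) gives

$$\|X\|_{1/6}^2-x^2\le\frac{\|X^\circ\|_{1-s}^2}{6(1-s)}=\frac{3+\sqrt3}{12}\,\|X^\circ\|_{1-s}^2.$$

Since $(3+\sqrt3)/12<2/5<13/32$, we get $\|X\|_{1/6}^2\le\Pi$. This completes the proof of Eq. (12).
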